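\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\image}{\operatorname{Im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fsl}{\mathfrak{sl}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted Brill-Noether loci]{Non-emptiness of twisted Brill-Noether loci in higher rank}
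\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector bundle of rank $r$ on a smooth complex projective curve of genus $g\ge2$. We study the twisted Brill-Noether locus of semistable bundles $E$ of rank $n$ and given degree for which $V\otimes E$ has at least $k$ independent sections. For $n=1$, Ghione showed that this locus is non-empty whenever its expected dimension is non-negative. We prove that, for each $n$, the same holds for all but finitely many pairs $(g,r)$ with $r\ge n$. For $r<n$ it holds in large genus, provided that $k$ and its Serre dual exceed $n/r$. In large genus we also obtain generically smooth components of the expected dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a vector bundle of rank $r$ and degree $d$ on a smooth complex projective curve $C$ of genus $g\ge2$. Denote by $M(n,e)$ and $\widetilde M(n,e)$ the moduli spaces of stable and semistable bundles of rank $n$ and degree $e$ on $C$. The twisted Brill-Noether locus is
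$$
B(n,e,k)(V):=\{E\in M(n,e)\;|\;h^0(V\otimes E)\ge k\},
$$
and $\widetilde B(n,e,k)(V)\subset\widetilde M(n,e)$ is defined in the same way using the graded bundle of $E$. Write
$$
l:=k-\chi(V\otimes E)=k-re-nd+rn(g-1).
$$
We always assume that $k,l\ge1$, since otherwise the locus is the whole moduli space. The expected dimension is then
$$
\beta:=n^2(g-1)+1-kl.
$$
For $n=1$, Ghione \cite{gh} proved that $B(1,e,k)(V)\ne\emptyset$ for all $C$ and $V$ whenever $\beta\ge0$. This extends the classical existence theorem of Kempf and Kleiman-Laksov. The corresponding Petri theorem is due to Teixidor \cite{t2}. In higher rank one has the following problem (see \cite{hhn} and \cite[Sections 2 and 3]{n}).\\

\noindent
{\bf Problem.} {\it Suppose that $\beta\ge0$.}\\
(i) {\it Is $\widetilde B(n,e,k)(V)$ non-empty for every $C$ and $V$?}\\
(ii) {\it For general $C$ and $V$, does $B(n,e,k)(V)$ have a generically smooth component of dimension $\beta$?}\\

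Some restriction is needed when $r<n$, because for $rk<n$ or $rl<n$ there are counterexamples in every large genus (Remark \ref{rem:small}).

For $V=\cO_C$, the basic existence results are those of Teixidor \cite{t1} and Mercat \cite{m}; see \cite{clt} for generic smoothness. The case $V=\cO_C$, $k=n+1$ is completely understood \cite{fl,bn2}. For $k=1$ and $r>n$, the problem belongs to the theory of subbundles of a general bundle \cite{hi,rt}. For arbitrary $V$ and $k$, the closest work to ours is that of Hitching, Hoff and Newstead. They construct points of $B(n,e,k)(V)$ from $n$ line bundles in a twisted locus of rank one \cite[Theorem 1.1]{hhn} (see also \cite[Theorem 3.1]{bn1}). Their hypotheses imply that
\begin{equation}\label{eq:hhn}
\lceil k/n\rceil\,\lceil l/n\rceil\le g-1.
\end{equation}
Under further numerical conditions they obtain generically smooth components \cite[Theorem 1.2]{hhn}, and Newstead asks in \cite[Section 3]{n} whether these conditions can be relaxed. Other examples, for special $V$, are given in \cite{bn1,bn2}.

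For fixed $k$ not divisible by $n$, inequality \eqref{eq:hhn} excludes a positive proportion of the values of $l$ with $\beta\ge0$, however large $g$ is. Our first main result reaches the bound $\beta\ge0$ itself.\\

\noindent
{\bf Theorem \ref{thm:main}.} {\it For every $n\ge2$ there is an integer $g_0(n)$ with the following property. Suppose that $g\ge g_0(n)$, $rk>n$, $rl>n$ and $\beta\ge0$. Then, for general $C$ and $V$, the locus $B(n,e,k)(V)$ has a generically smooth component of dimension $\beta$.}\\

Note that $g_0(n)$ does not depend on $r$, $d$, $e$ or $k$. It follows that, under the same numerical hypotheses, $\widetilde B(n,e,k)(V)\ne\emptyset$ for every $C$ and $V$ (Corollary \ref{cor:all}).

The proof does not pass through line bundles. In Section 3 we attach rational curves to $C$ so as to increase $k$ or $l$ without changing $\beta$. For $r=n=1$ this is the familiar operation of attaching a rational normal curve, used by Sernesi \cite{s} and, for questions of stability, by Farkas and Larson \cite{fl}. The main step is in Section 4. Each of these rational curves carries a matrix polynomial, and we show that its values generate a projective linear group over a ring of first order deformations. This allows us to attach one further rational curve, on which $V$ is non-trivial, and so lower $\beta$ by exactly $nk$ while keeping the Petri map injective. It is then enough to have examples with $\beta$ very large. These are constructed in Section 5, and the theorem is proved in Section 6.

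In Section 7 we treat the remaining genera when $r$ is large, by showing that the fundamental class of the locus is non-zero. The outcome is a version of Ghione's theorem in every rank.\\

\noindent
{\bf Theorem \ref{thm:ghione}.} {\it Fix $n\ge2$. For all but finitely many pairs $(g,r)$ with $g\ge2$ and $r\ge n$, the following holds. For every curve $C$ of genus $g$, every bundle $V$ of rank $r$ on $C$ and all $e$ and $k$,
$$
\beta\ge0\ \Longrightarrow\ \widetilde B(n,e,k)(V)\ne\emptyset.
$$}

We have not computed $g_0(n)$, and we do not know whether any pair $(g,r)$ really has to be excluded from Theorem \ref{thm:ghione}.

In what follows, all curves are projective and defined over $\CC$, and $n\ge2$. We write $\omega_X$ for the dualising sheaf of a nodal curve $X$; the genus of $X$ means its arithmetic genus.

\section{Preliminaries}

A {\em triple} $\tau=(X,V,E)$ consists of a connected nodal curve $X$ of genus $g\ge2$ and vector bundles $V$ and $E$ on $X$ of ranks $r$ and $n$. We put
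$$
A=A(\tau):=H^0(V\otimes E),\qquad W=W(\tau):=H^0(\omega_X\otimes V^*\otimes E^*)
$$
and $k:=\dim A$, $l:=\dim W$, $\beta(\tau):=n^2(g-1)+1-kl$. We call $(g,k,l)$ the {\em type} of $\tau$, and the residue $\epsilon$ of $\deg E$ modulo $n$ its {\em class}. By Riemann-Roch,
\begin{equation}\label{eq:cong}
k-l\equiv r\epsilon \mod n.
\end{equation}
The dual triple $\tau^*:=(X,V^*,\omega_X\otimes E^*)$ has type $(g,l,k)$ and class $-\epsilon$. Contracting $V$ with $V^*$ gives the Petri map
$$
\mu:A\otimes W\ra H^0(\omega_X\otimes\End E).
$$
Its transpose $\mu^*:H^1(\End E)\ra\Hom(A,W^*)$ is the cup product.

We say that $\tau$ is {\em regular} if the following conditions hold.
\begin{enumerate}
\item[(a)] The map $\mu$ is injective.
\item[(b)] On every component $Y$ of the normalisation of $X$ there is a bundle $U_Y$ of rank $n$ such that $U_Y\otimes E_Y$ has no cohomology, and $E_Y$ is stable for at least one $Y$.
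\end{enumerate}
Condition (b) implies that every $E_Y$ is semistable. If $\tau$ is regular, so is $\tau^*$. If moreover $X$ is smooth, then $B(n,\deg E,k)(V)$ is smooth of dimension $\beta(\tau)$ at $E$.

The argument for stability in the next lemma is standard; compare \cite[Proposition 2.3 and Lemma 4.1]{clv}.

\begin{lem}\label{lem:smooth}
A regular triple $(X,V,E)$ belongs to a family of triples of constant type which maps submersively to the base of a versal deformation of $(X,V)$. The nearby members with smooth curve are regular.
\end{lem}

\begin{proof}
Nodal curves and vector bundles on them have unobstructed deformations. So a versal deformation of $(X,V)$ has smooth base $S$, and allowing $E$ to vary as well gives a submersion $S'\ra S$ with vertical tangent space $H^1(\End E)$. Near the origin of $S'$, the cohomology of $V\otimes E$ is computed by a matrix $\Phi:S'\ra\Hom(A,W^*)$ vanishing at the origin. The vertical derivative of $\Phi$ is $\mu^*$, which is surjective. Hence $\Phi^{-1}(0)\ra S$ is a submersion. The spaces $A$ and $W$ form vector bundles on $\Phi^{-1}(0)$, so (a) is an open condition there.

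Let $\nu:\widetilde X\ra X$ be the normalisation and let $p_i,q_i$ $(1\le i\le s)$ be the preimages of the nodes. Suppose that $E$ is a limit of non-stable bundles on smooth curves. By properness of the relative Quot scheme, $E$ has a subsheaf $F$, of the same rank $n'$ on all components, with $0<n'<n$ and $\chi(F)/n'\ge\chi(E)/n$. Let $\widetilde F$ be the subbundle of $\nu^*E$ determined by $F$. Then $F$ has colength at least $n'$ in $\nu_*\widetilde F$ at each node, and (b) gives the contradiction
$$
\frac{\chi(F)}{n'}\le\frac{\chi(\widetilde F)}{n'}-s<\frac{\chi(\nu^*E)}n-s=\frac{\chi(E)}n.
$$

Finally, let $\widetilde U$ be the bundle on $\widetilde X$ given by the $U_Y$. Glue the fibre of $\widetilde U(\sum q_i)$ at $p_i$ to that at $q_i$ by $t$ times a fixed isomorphism, to get a bundle $U$ on $X$. The cohomology of $U\otimes E$ is computed by a map of the form $\sigma\mapsto(\sigma(q_i)-t\gamma_i\sigma(p_i))_i$ on $H^0(\widetilde U\otimes\nu^*E(\sum q_i))$. This is bijective for $t=0$, hence for small $t\ne0$. Deforming $U$ with the curve gives (b).
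\end{proof}

We refer to a nearby member with smooth curve as a {\em smoothing} of $\tau$.

\begin{lem}\label{lem:spec}
Fix $g,r,d,n,e,k$. The condition $\widetilde B(n,e,k)(V)\ne\emptyset$ is closed in families of pairs $(C,V)$ with $C$ smooth. If it holds for the general pair, it holds for every pair.
\end{lem}

\begin{proof}
The loci $\widetilde B(n,e,k)(V)$ form a closed subset of the relative moduli space of semistable bundles, which is proper over the base. The second assertion follows because the stack of pairs $(C,V)$ is irreducible.
\end{proof}

A triple is {\em generated} if the evaluation map $V^*\otimes A\ra E$ is surjective. In this case let $K$ be its kernel and put $\cN:=K^*\otimes E$. Thus $H^0(\cN)$ is the space of first order deformations of $E$ as a quotient of $V^*\otimes A$. The sequence $0\ra\End E\ra A^*\otimes V\otimes E\ra\cN\ra0$ gives an exact sequence
\begin{equation}\label{eq:N}
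\End A\ra H^0(\cN)\ra H^1(\End E)\stackrel{\mu^*}{\ra}\Hom(A,W^*)\ra H^1(\cN)\ra0.
\end{equation}
So $\mu$ is injective if and only if $H^1(\cN)=0$. If $\tau$ is regular and $X$ is smooth, the cokernel of the first map has dimension $\beta(\tau)$.

\section{Attaching rational curves}

We begin with an interpolation problem. Let $L$ be a vector space of dimension $N>n$ and put $m:=N-n$. Consider linear maps $f_j:L\ra E_j$ to spaces of dimension $n$ and distinct points $t_j\in\CC$, for $1\le j\le N$. We call $(f_j,t_j)$ an {\em interpolation system} if the map
\begin{equation}\label{eq:int}
L[t]_{<n}\ra\bigoplus_{j=1}^NE_j,\qquad u\mapsto\big(f_j(u(t_j))\big)_j
\end{equation}
is bijective. Here $L[t]_{<n}$ denotes the polynomials of degree less than $n$ with coefficients in $L$. We make the same definition for free modules over a local Artinian $\CC$-algebra $\Lambda$, still with $t_j\in\CC$. The condition then depends only on the reduction modulo the maximal ideal.

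\begin{lem}\label{lem:psi}
For an interpolation system over $\Lambda$, there is a unique polynomial
$$
\Psi(t)=t^n+\Theta t^{n-1}+\cdots\in\End(L)[t]
$$
with $f_j\Psi(t_j)=0$ for all $j$. Put $\delta:=\prod_j(t-t_j)$. Then $\image\Psi(t_j)=\Ker f_j$ and $\det\Psi=\delta^n$. Moreover $\widehat\Psi:=\delta\Psi^{-1}$ is a monic polynomial of degree $m$.
\end{lem}

\begin{proof}
Existence and uniqueness follow from \eqref{eq:int}. Let $J$ be the module of all $u\in L[t]$ with $f_j(u(t_j))=0$ for every $j$. We have $\Psi L[t]\subset J$, and both are complements of $L[t]_{<n}$. So $J=\Psi L[t]$. Evaluating at $t_j$ gives $\image\Psi(t_j)=\Ker f_j$. The determinant of $\Psi$ is the characteristic polynomial of $t$ on $L[t]/J\simeq\bigoplus E_j$, which is $\delta^n$. The last assertion holds because $\delta L[t]\subset J$.
\end{proof}

\begin{lem}\label{lem:general}
Over $\CC$, general $(f_j,t_j)$ form an interpolation system. The matrices $\Theta$ of $N^2$ general systems, together with the identity, span $\End L$.
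\end{lem}

\begin{proof}
Index a basis of $L$ by $\ZZ/N$ and let $f_j$ be the projection on the coordinates $j+1,\dots,j+n$. Then \eqref{eq:int} evaluates each coordinate of $u$ at $n$ distinct points, so it is bijective. The matrix $\Theta$ is diagonal with entries $-(t_{i-1}+\cdots+t_{i-n})$, and is not scalar since $n<N$. The set of all possible $\Theta$ is invariant under conjugation, so it spans the irreducible representation $(\End L)/\CC$.
\end{proof}

Now let $\tau$ be a triple with $rk>n$ and $rl>n$, and take $L:=\CC^r\otimes A$, $N:=rk$. A {\em frame} at a smooth point $x\in X$ is an isomorphism $\xi:\CC^r\ra V_x^*$. Composing with the evaluation map gives $f_\xi:L\ra E_x$. An {\em interpolation system of $\tau$} is one whose maps are of the form $f_\xi$.

We call $\tau$ {\em balanced} if both $\tau$ and $\tau^*$ have interpolation systems. We call $\tau$ {\em flexible} if it is regular, balanced and generated, and
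\begin{enumerate}
\item[(c)] the identity and the matrices $\Theta$ of the interpolation systems of $\tau$ span $\End L$.
\end{enumerate}
These conditions are open in families of constant type, so they are inherited by smoothings.

\begin{lem}\label{lem:attach}
Let $\tau_1$ be an extension of $\tau$ to a nodal curve $X\cup R$, where $R\simeq\PP^1$ and $E|_R$ is a sum of $n$ copies of a line bundle. Suppose that the restriction $A(\tau_1)\ra A(\tau)$ is bijective. Then there is an exact sequence
\begin{equation}\label{eq:W}
0\ra W(\tau)\ra W(\tau_1)\ra W_R\ra0,
\end{equation}
where $W_R:=H^0(R,\omega_{X\cup R}\otimes V^*\otimes E^*)$. The triple $\tau_1$ has the same class as $\tau$, and inherits from $\tau$ each of {\rm(b)}, {\rm(c)} and the property of being balanced.
\end{lem}

\begin{proof}
Put $\Delta:=X\cap R$. We obtain \eqref{eq:W} by dualising the cohomology sequence of
$$
0\ra(V\otimes E)|_R(-\Delta)\ra V\otimes E\ra(V\otimes E)|_X\ra0.
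$$
Interpolation systems of $\tau$ can be moved off $\Delta$ and are then interpolation systems of $\tau_1$. So the only point requiring proof is that $\tau_1^*$ has an interpolation system if $\tau^*$ has one.

Write $W_R=\CC^n\otimes W_0$, using the splitting of $E|_R$. For a frame of $\tau_1^*$ on $R$ and a value of $t$, the corresponding component of \eqref{eq:int} factors through $(\CC^r\otimes W_R)[t]_{<n}$. There it is the identity of $\CC^n$ tensored with a linear form on $(\CC^r\otimes W_0)[t]_{<n}$. This space has dimension $r\dim W_R$, and no non-zero element is killed by all such forms. So $r\dim W_R$ general forms are independent. Add the corresponding frames and points to an interpolation system of $\tau^*$. An element of the kernel of \eqref{eq:int} then has coefficients in $\CC^r\otimes W(\tau)$ by \eqref{eq:W}, and is therefore zero.
\end{proof}

Given an interpolation system and one more map $f_0:L\ra E_0$ with $\dim E_0=n$, consider
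$$
F:=f_0\widehat\Psi:\ L\otimes\cO_{\PP^1}\ra E_0\otimes\cO_{\PP^1}(m).
$$
We have $F(\infty)=f_0$. Since $\widehat\Psi(t_j)\Psi(t_j)=0$, we also have $F(t_j)=\phi_jf_j$ for unique maps $\phi_j:E_j\ra E_0$. We say that $f_0$ is {\em admissible} for the system if all the $\phi_j$ are invertible. In this case $F$ is surjective everywhere.

Suppose that $f_0$ is admissible and that $f_j=f_{\xi_j}$ for frames $\xi_0,\dots,\xi_N$ at distinct points $x_0,\dots,x_N$ of $X$. Attach $R=\PP^1$ to $X$ by identifying $\infty,t_1,\dots,t_N$ with $x_0,\dots,x_N$. Extend $V^*$ by $\cO_R^r$, glued by the frames, and extend $E$ by $E_0\otimes\cO_R(m)$, glued by the identity and the $\phi_j$. We call $R$ a {\em neutral curve}.

\begin{prop}\label{prop:neutral}
{\rm(i)} Attaching a neutral curve to a regular triple of type $(g,k,l)$ gives a regular triple of type $(g+rk,k,l+rn^2)$, with the same class and the same $\beta$. The properties of being balanced and of being flexible are preserved.

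{\rm(ii)} If $X$ is smooth and $\tau$ is balanced, then $f_\xi$ is admissible for a general choice of a frame $\xi$ and an interpolation system of $\tau$.
\end{prop}

\begin{proof}
(i) Every $a\in A$ extends to $R$ as the map $v\mapsto F(v\otimes a)$. The extension is unique since $m<N+1$. So Lemma \ref{lem:attach} applies, and the evaluation map on $R$ is $F$. We have
$$
W_R=\CC^r\otimes E_0^*\otimes H^0(\cO_R(n-1)),
$$
which gives the type. On $R$, the Petri map is the identity of $E_0^*$ tensored with the map $u\mapsto Fu$ on $L[t]_{<n}$. If $Fu=0$, then $f_j(u(t_j))=0$ for all $j$, so $u=0$. By \eqref{eq:W}, the kernel of the new Petri map is therefore contained in $A\otimes W(\tau)$. Restricting to $X$ shows that it is zero.

(ii) Identify $L[t]_{<n}$ with $L\otimes H^0(\cO_{\PP^1}(n-1))$. The notion of interpolation system then makes sense for $t_j\in\PP^1$ and is invariant under $\PGL_2$. The variety of frames is irreducible. So, for $N+1$ general pairs $(\xi_j,t_j)$, any $N$ of them form an interpolation system, and we may take $t_0=\infty$.

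Suppose that $\phi_j(v)=0$. Choose $u\in L[t]_{<n}$ with $f_j(u(t_j))=v$ and $f_i(u(t_i))=0$ for $i\ne0,j$. Then $Fu$ is a section of $E_0\otimes\cO(N-1)$ with $N$ zeros, so $Fu=0$ and $f_0(u(t_0))=0$. The system obtained by omitting $j$ now gives $u=0$. Hence $v=0$.
\end{proof}

\section{Lowering the Brill-Noether number}

In this section $\tau$ is a flexible triple with $X$ smooth and $\beta(\tau)\ge nk$. By \eqref{eq:N} we can choose a subspace $T\subset H^0(\cN)$ of dimension $nk$ which meets the image of $\End A$ only in $0$. Let $\Lambda:=\CC\oplus T^*$, with $T^*$ an ideal of square zero. Then $T$ defines a deformation of the quotient $V^*\otimes A\ra E$ over $\Lambda$.

Let $G$ be the Grassmannian of $n$-dimensional quotients of $L$. We regard the set $G(\Lambda)$ as a complex variety; its points are pairs consisting of a point of $G$ and a linear map from $T$ to the tangent space there. Each frame $\xi$ gives a point $f^\Lambda_\xi\in G(\Lambda)$. The complex algebraic group
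$$
\Gamma:=\GL(L\otimes\Lambda)/\Lambda^\times=\PGL(L)\ltimes(\fsl(L)\otimes T^*)
$$
acts transitively on $G(\Lambda)$.

By Lemma \ref{lem:psi}, each interpolation system of $\tau$ gives a polynomial $\Psi^\Lambda$ over $\Lambda$. The construction of a neutral curve works over $\Lambda$, with the curve and $V$ undeformed. So our deformation of the quotient extends over any neutral curve. Its value at a point $u\ne\infty,t_1,\dots,t_N$ is
$$
f_0^\Lambda\,\Psi^\Lambda(u)^{-1}\in G(\Lambda).
$$
Let $P$ be the irreducible variety of pairs consisting of an interpolation system of $\tau$ and such a point $u$. Let $\Sigma\subset\Gamma$ be the set of the corresponding elements $\Psi^\Lambda(u)^{-1}$.

\begin{lem}\label{lem:dense}
For large $c$, the set $\Sigma^c$ of products of $c$ elements of $\Sigma$ is dense in $\Gamma$.
\end{lem}

\begin{proof}
Letting $u\ra\infty$ shows that the closure of $\Sigma$ contains $1$. So the closures of the $\Sigma^c$ form an increasing sequence of irreducible varieties. This stabilises at a closed submonoid $\Gamma_0$, which is necessarily a subgroup. The Lie algebra of the image of $\Gamma_0$ in $\PGL(L)$ contains every $\Theta$, since $w^n\Psi(1/w)=1+w\Theta+\cdots$. By (c), this image is $\PGL(L)$. The intersection of $\Gamma_0$ with $\fsl(L)\otimes T^*$ is therefore a $\PGL(L)$-invariant subspace, so it equals $\fsl(L)\otimes T'$ for some $T'\subset T^*$. We must show that $T'=T^*$.

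Suppose not, and choose $0\ne\eta\in T$ annihilated by $T'$. This defines a homomorphism $\Lambda\ra\CC[\varepsilon]$ to the dual numbers; we indicate the resulting objects by a superscript $\eta$. The image of $\Gamma_0$ in $\PGL(L)\ltimes\fsl(L)$ maps isomorphically to $\PGL(L)$. As $\PGL(L)$ is reductive, this image is conjugate to the standard copy by an element $1+\varepsilon Y$ with $Y\in\fsl(L)$. Thus, for every point of $P$, the equality
$$
\Psi^\eta(u)=(1+\varepsilon Y)\Psi(u)(1+\varepsilon Y)^{-1}
$$
holds up to a scalar in $1+\varepsilon\CC$. Both sides have determinant $\delta(u)^n$, so the scalar is $1$. We therefore have an identity of polynomials in $u$. Taking images at $u=t_1$ gives
\begin{equation}\label{eq:Y}
\Ker f^\eta_\xi=(1+\varepsilon Y)(\Ker f_\xi\otimes\CC[\varepsilon])
\end{equation}
for a general frame $\xi$, and hence for every frame.

Now let $h\in\GL_r$, acting on $L=\CC^r\otimes A$. Comparing \eqref{eq:Y} for $\xi$ and $\xi h$, we see that $Z:=Y-hYh^{-1}$ preserves $\Ker f_\xi$ for every $\xi$. For any interpolation system of $\tau$, the polynomial $Z\Psi-\Psi Z$ has degree less than $n$ and its value at $t_j$ is killed by $f_j$. So it vanishes, and $Z$ commutes with $\Theta$. By (c), $Z$ is scalar; since it has trace zero, $Z=0$.

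Hence $Y$ commutes with $\GL_r$, that is, $Y\in\End A$. Now \eqref{eq:Y} says that the section $\eta$ of $\cN$ lies in the image of $\End A$. This contradicts the choice of $T$.
\end{proof}

\begin{cor}\label{cor:chain}
There is a dense open set $\Omega\subset G(\Lambda)$ with the following property. Given finitely many points $z_j\in\Omega$, we can extend $\tau$ to a flexible triple on a curve $X_1\supset X$, without changing $A$, $\beta$, the class or the residue of $l$ modulo $rn^2$, so that the deformation over $\Lambda$ extends to $X_1$ and takes the values $z_j$ at frames over distinct smooth points $y_j$.
\end{cor}

\begin{proof}
Take $c$ as in Lemma \ref{lem:dense}. A frame $\xi$ and $c$ points of $P$ determine
$$
f^{(i)}:=f^\Lambda_\xi\,\Psi_1^\Lambda(u_1)^{-1}\cdots\Psi_i^\Lambda(u_i)^{-1}\qquad(0\le i\le c).
$$
Impose the open condition that, for each $i$, the reduction of $f^{(i-1)}$ is admissible for the $i$th system. By Proposition \ref{prop:neutral}(ii), this holds when $\xi$ and the systems are general and the $u_i$ are near $\infty$. So the values of $f^{(c)}$ obtained in this way contain a dense open set $\Omega$.

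For each $z_j$, choose parameters with $f^{(c)}=z_j$ and attach $c$ neutral curves in turn, using the $c$ given systems. The point $\infty$ of the first curve is attached at $\xi$, and that of the $i$th curve at the point $u_{i-1}$ of its predecessor. We take $y_j$ to be the point $u_c$ of the last curve.

If a point of $X$ is needed more than once, we first attach there a copy of $\PP^1$ on which the bundles and the deformed quotient are constant, and use distinct points of this copy instead. This affects neither the type nor flexibility. The result follows from Proposition \ref{prop:neutral}(i).
\end{proof}

We now describe the rational curve which lowers $\beta$. On $R=\PP^1$, put
$$
V_R^*:=\cO(1)\oplus\cO^{r-1},\qquad E_R:=\cO(m)^n,
$$
and let $\Delta\subset R$ consist of $N+1$ distinct points.

\begin{lem}\label{lem:special}
A general map $F:V_R^*\otimes A\ra E_R$ is surjective, and $\cN_R:=(\Ker F)^*\otimes E_R$ satisfies
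$$
h^1(\cN_R)=0,\qquad h^1(\cN_R(-\Delta))=nk.
$$
\end{lem}

\begin{proof}
We claim that, for general $F$, the map
\begin{equation}\label{eq:mult}
H^0(V_R^*(n-1))\otimes A\ra H^0(\cO(N-1))^n
\end{equation}
is surjective. Write $V_R^*\otimes A=\bigoplus_{j\in\ZZ/N}\cO(a_j)$ with $a_j\in\{0,1\}$, and choose distinct points $w_i\in R$ for $i\in\ZZ/N$. Take the $j$th column of $F$ to be $v_jP_j$. Here any $n$ of the vectors $v_j\in\CC^n$ are independent, and $P_j\in H^0(\cO(m-a_j))$ vanishes precisely at the $w_i$ with $i\notin\{j+1,\dots,j+n+a_j\}$. For $i-n\le j\le i-1$, the image of \eqref{eq:mult} contains a section with value $v_j$ at $w_i$ which vanishes at the other $N-1$ points. These sections span the target, proving the claim.

It follows that $F$ is surjective. Moreover the kernel of \eqref{eq:mult} has dimension $(rn+1)k-nN=k$. Since $\cN_R(-\Delta)$ is a sum of $n$ copies of $(\Ker F)^*(-n-1)$, Serre duality gives $h^1(\cN_R(-\Delta))=nk$. Finally, $\cN_R$ is a quotient of $A^*\otimes V_R\otimes E_R$, which is globally generated because $m\ge1$. So $h^1(\cN_R)=0$.
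\end{proof}

\begin{prop}\label{prop:lower}
Let $\tau$ be a flexible triple of type $(g,k,l)$ with $\beta(\tau)\ge nk$. Then there is a flexible triple $\tau_2$ of the same class and of type $(g_2,k,l_2)$, where
$$
l_2\equiv l+n\mod rn^2,\qquad\beta(\tau_2)=\beta(\tau)-nk.
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:smooth} we may assume that $X$ is smooth. Fix a frame of $V_R^*$ at each point of $\Delta$. Consider the irreducible variety of pairs $(F,\sigma)$, where $F$ is as in Lemma \ref{lem:special} and $\sigma:T\ra\cN_R|_\Delta$ is linear. Such a pair determines points $z_0,\dots,z_N\in G(\Lambda)$, one for each point of $\Delta$. Since $A^*\otimes V_R\otimes E_R$ is globally generated, each map $(F,\sigma)\mapsto z_j$ is dominant. So, for a general pair, all the $z_j$ lie in $\Omega$. By Lemma \ref{lem:special} we may assume also that the composite
\begin{equation}\label{eq:sigma}
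T\stackrel{\sigma}{\ra}\cN_R|_\Delta\ra H^1(\cN_R(-\Delta))
\end{equation}
is bijective.

Take $X_1$ and $y_0,\dots,y_N$ as in Corollary \ref{cor:chain} and attach $R$ by identifying $\Delta$ with the $y_j$. Glue $V$ to $V_R$ by the frames. At each new node, the fibres of $E$ and $E_R$ are the same quotient of $L$, and we glue them accordingly. Call the resulting triple $\tau_2$.

The elements of $A$ extend over $R$ by means of $F$, and they do so uniquely since $H^0(V_R\otimes E_R(-\Delta))=0$. So $\tau_2$ is generated and Lemma \ref{lem:attach} applies. Attaching $R$ increases the genus by $rk$ and increases $l$ by
$$
\dim W_R=n\,h^0(V_R^*(n-1))=rn^2+n.
$$
This gives the numerical assertions.

It remains to show that $H^1(\cN)=0$ on $X_1\cup R$. Consider
$$
0\ra\cN_R(-\Delta)\ra\cN\ra\cN|_{X_1}\ra0.
$$
We know that $H^1(\cN|_{X_1})=0$. The deformation over $\Lambda$ gives a map $T\ra H^0(\cN|_{X_1})$, whose composite with the connecting homomorphism is \eqref{eq:sigma}. So the connecting homomorphism is surjective, and the result follows.
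\end{proof}

\section{Triples of large genus}

We now construct flexible triples with given $k$ and $l$ when $g$ is very large. As in the theory of generalised parabolic bundles \cite{bh}, we allow the gluing maps of $E$ to degenerate.

Let $Y$ be a smooth curve, possibly disconnected, with bundles $V$ and $E$. Define $A$, $W$, $k$ and $l$ as before. A {\em handle} is a pair of points $p,q\in Y$ together with an isomorphism $\psi:V_p\ra V_q$. Handles $(p_i,q_i,\psi_i)$, $1\le i\le s$, with all points distinct, define a nodal curve $X$ and a bundle $V$ on it. Put $Q:=\sum q_i$ and
$$
\cH:=\bigoplus_i\cH_i,\qquad \cH_i:=\Hom(E_{p_i},E(Q)_{q_i}).
$$
For $\phi=(\phi_i)\in\cH$, define
$$
A_\phi:=\{a\in H^0(V\otimes E(Q))\;|\;a(q_i)=(\psi_i\otimes\phi_i)a(p_i)\text{ for all }i\}.
$$
Thus $A_0=A$. If $X$ is connected and the $\phi_i$ are invertible, then gluing $E(Q)$ by $\phi$ gives a triple $\tau_\phi$ with $A(\tau_\phi)=A_\phi$. Its dual is obtained in the same way from $(Y,V^*,\omega_Y\otimes E^*)$, using the handles $(q_i,p_i,\psi_i^t)$ and the maps $-\phi_i^t$. This defines spaces $W_\phi$ for all $\phi$, with $W_0=W$, and by Serre duality $\dim A_\phi-\dim W_\phi=k-l$.

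Let $Z$ be the germ at $0$ of the locus where $\dim A_\phi=k$. Over $Z$ we choose holomorphic identifications $A_\phi\simeq A$ and $W_\phi\simeq W$, equal to the identity at $0$.

\begin{lem}\label{lem:handles}
Let $D\subset Y$ be a finite set. For every large $s$ there are $s$ handles disjoint from $D$ such that $X$ is connected, $Z$ is smooth and
\begin{enumerate}
\item[(i)] each projection $Z\ra\cH_i$ is a submersion;
\item[(ii)] the Petri map of $\tau_\phi$ is injective whenever $\phi\in Z$ and the $\phi_i$ are invertible;
\item[(iii)] the map $Z\times\GL(A)\ra\Hom(A,(V\otimes E)|_D)$ given by evaluating $A_\phi$ on $D$ is a submersion, and similarly for $W$.
\end{enumerate}
If $Y$ is connected, general handles have these properties.
\end{lem}

\begin{proof}
Put $W(D):=H^0(\omega_Y(D)\otimes V^*\otimes E^*)$ and consider the linear map
\begin{equation}\label{eq:lambda}
\lambda:\cH\ra(A\otimes W(D))^*,\qquad
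\lambda(\phi)(a\otimes w):=\sum_i\langle(\psi_i\otimes\phi_i)a(p_i),w(q_i)\rangle,
\end{equation}
where the pairing is the residue at $q_i$. A non-zero element of $A\otimes W(D)$ is a non-zero section of a bundle on $Y\times Y$, and the maps $\psi\otimes\phi$ span all linear maps between the fibres concerned. So finitely many handles, avoiding any given finite set, suffice to make $\lambda$ surjective. By taking two disjoint collections, we arrange that $\lambda$ remains surjective when any one handle is omitted. We do the same for the dual data and add further handles, making $X$ connected. These conditions are open.

The space $A_\phi$ is the kernel of $a\mapsto(a(q_i)-(\psi_i\otimes\phi_i)a(p_i))_i$. At $\phi=0$ this map has kernel $A$ and cokernel $W^*$. So $Z$ is the zero locus of a map $\Phi:(\cH,0)\ra\Hom(A,W^*)$ whose derivative at $0$ is, up to sign, $\lambda$ followed by restriction to $A\otimes W$. Hence $\Phi$ is a submersion, $Z$ is smooth and (i) holds. At a point as in (ii), varying $\phi$ deforms only $E$. So the derivative of $\Phi$ factors through $\mu^*$, which is therefore surjective.

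For (iii), take $\phi\in T_0Z$ and $a\in A$. The derivative $\dot a$ of $a$ in the direction $\phi$ is a section of $V\otimes E(Q)$ with polar parts $(\psi_i\otimes\phi_i)a(p_i)$. By the residue theorem,
$$
\sum_{x\in D}\operatorname{Res}_x\langle\dot a,w\rangle=-\lambda(\phi)(a\otimes w)\qquad\text{for }w\in W(D).
$$
The pairing on the left identifies the cokernel of $A\ra(V\otimes E)|_D$ with $(W(D)/W)^*$. Since $\lambda$ maps $T_0Z$ onto $(A\otimes(W(D)/W))^*$, assertion (iii) follows for $A$. The argument for $W$ is the same.
\end{proof}

We shall use the theorem of Hirschowitz that, for two general stable bundles of any ranks and degrees on a general curve of genus at least $2$, the tensor product has $h^0=0$ or $h^1=0$ (see \cite{hi} and \cite[Theorem 1.2]{rt}).

\begin{prop}\label{prop:start}
Suppose that $rk>n$, $rl>n$ and $k-l\equiv r\epsilon\bmod n$. Then there are flexible triples of type $(g,k,l)$ and class $\epsilon$ for all large $g$.
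\end{prop}

\begin{proof}
On a general curve of genus $2$, take general stable bundles $V$ and $E$ with $\deg E\equiv\epsilon$ and $\chi(V\otimes E)=k-l$. Let $Y$ be the disjoint union of this curve and $\min\{k,l\}$ elliptic curves. On each elliptic curve take $V=\cO\oplus M^{\oplus(r-1)}$ and $E=\cO\oplus M^{\oplus(n-1)}$, where $M$ is a non-torsion line bundle of degree $0$. By Hirschowitz's theorem, $h^0(V\otimes E)=k$ and $h^1(V\otimes E)=l$ on $Y$, and (b) holds.

Apply Lemma \ref{lem:handles} with $D$ large. For general $\phi\in Z$, the triple $\tau_\phi$ is regular. By (iii) and Lemma \ref{lem:general}, it is balanced and satisfies (c). The non-surjective maps $\CC^N\ra\CC^n$ have codimension $N-n+1\ge2$. So (iii) also allows us to assume that, for some handle $(p,q,\psi)$ on the new curve and some $\gamma:E_p\ra E_q$,
\begin{equation}\label{eq:pencil}
xf_q+y\,\gamma f_p\psi^t\ \text{ is surjective for all }(x,y)\in\CC^2\setminus\{0\}.
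\end{equation}
Here $f_p:V_p^*\otimes A\ra E_p$ is the evaluation map. All these properties pass to a smoothing, which we now call $(Y,V,E)$. As $Y$ is now irreducible, \eqref{eq:pencil} holds for general $(p,q,\psi,\gamma)$. In particular the evaluation map is surjective outside a finite set.

Apply Lemma \ref{lem:handles} again, with $s$ general handles and a large set $D$ containing this finite set. As before, the general $\tau_\phi$ is regular, balanced and satisfies (c). Since $s$ is any large integer, it is enough to find such a $\tau_\phi$ which is generated.

Take a small neighbourhood $D'$ of $D$. By (iii), the locus in $Z\times D'$ where the evaluation map is not surjective has codimension at least $2$. So its image in $Z$ has measure zero. Let $\dot\phi$ be a general unit vector in $T_0Z$. We can then choose a sequence $\phi^\nu\ra0$ of general points of $Z$, outside this image, with $\phi^\nu/\|\phi^\nu\|\ra\dot\phi$.

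Suppose that the evaluation map $f^\nu$ of $\tau_{\phi^\nu}$ fails to be surjective at a point $z_\nu$, for infinitely many $\nu$. Then $z_\nu\notin D'$. Since $f^\nu\ra f$ locally uniformly away from $Q$, a subsequence of the $z_\nu$ converges to some $q_i$. Let $z$ be a coordinate at $q_i$ and identify $E(Q)$ locally with $E$ by multiplying by $z$. Then $f^\nu$ takes the form
$$
z\,h_\nu(z)+\phi_i^\nu f^\nu_{p_i}\psi_i^t,
$$
where $h_\nu\ra f$ uniformly near $q_i$. Put $z=z_\nu$, divide by $\max\{|z_\nu|,\|\phi^\nu\|\}$ and pass to a convergent subsequence. The limit is a non-surjective map of the form \eqref{eq:pencil}, with $\gamma=\dot\phi_i$. This is impossible, since $\dot\phi_i$ is general by (i).
\end{proof}

\section{Non-emptiness for $g$ large}

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is an integer $g_0(n)$ with the following property. Suppose that $g\ge g_0(n)$, $rk>n$, $rl>n$ and $\beta\ge0$. Then, for general $C$ and $V$, the locus $B(n,e,k)(V)$ has a generically smooth component of dimension $\beta$.
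\end{theorem}

\begin{proof}
It is enough to find a regular triple of type $(g,k,l)$ and class $e\bmod n$. Indeed, tensoring $E$ by a line bundle and $V$ by its inverse, we can arrange that $\deg E=e$. Then $\deg V=d$ by Riemann-Roch, and Lemma \ref{lem:smooth} gives the result.

We first fix $r$ and put $k_*:=\lfloor n/r\rfloor+1$. Choose a class $\epsilon$ and integers $k_0,l_0$ in the interval $[k_*,k_*+rn^2)$ satisfying \eqref{eq:cong}. Let $j$ be a large multiple of $rn$ and define $g'$ by
$$
0\le n^2(g'-1)+1-k_0l_0-jnk_0<n^2.
$$
Then $g'$ is large, so Proposition \ref{prop:start} gives a flexible triple of type $(g',k_0,l_0)$ and class $\epsilon$. We can apply Proposition \ref{prop:lower} to it $j$ times. This yields a flexible triple $\tau_1$ of class $\epsilon$ and type $(g_1,k_0,l_1)$ with
$$
l_1\equiv l_0\mod rn^2,\qquad0\le\beta(\tau_1)<n^2.
$$
Do this for each of the finitely many choices of $(\epsilon,k_0,l_0)$, and let $\kappa$ be the largest value of $l_1$ which occurs.

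Now suppose that $(\epsilon,k,l)$ satisfies \eqref{eq:cong}, with $k\ge k_*$ and $l\ge\kappa$. Take the triple $\tau_1$ of class $\epsilon$ with $k_0\equiv k$ and $l_1\equiv l$ modulo $rn^2$. Apply Proposition \ref{prop:neutral} repeatedly to it, and then to the dual triple, smoothing before each step. The triples remain regular and balanced, and each step increases one of $k_0$, $l_1$ by $rn^2$ without changing $\beta$. We thus reach a regular triple of class $\epsilon$ with the given $k$ and $l$ and with $0\le\beta<n^2$. Its genus is the smallest for which $\beta\ge0$.

To increase the genus by one, attach an elliptic curve at a point $x$, and extend $V$ by $\cO^r$ and $E$ by $\cO(y)^n$ with $y\ne x$. Since $\cO(y-x)$ has no cohomology, $A$ and $W$ are unchanged and the triple remains regular. So the required triple exists whenever $l\ge\kappa$ and $\beta\ge0$. By duality it exists also whenever $k\ge\kappa$ and $\beta\ge0$. Only finitely many $(\epsilon,k,l)$ remain, and Proposition \ref{prop:start} covers these when $g$ is large.

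This proves the theorem with a bound depending on $n$ and $r$. Let $g_0(n)$ be the largest of these bounds for $r\le2n$. If $r>2n$, write $r=r'+in$ with $n<r'\le2n$. The hypotheses on $k$ and $l$, and \eqref{eq:cong}, still hold with $r'$ in place of $r$. So, for $g\ge g_0(n)$, there is a regular triple $(C,V',E)$ of the given type and class, with $C$ smooth and $V'$ of rank $r'$. If $U$ is the bundle provided by (b), then $(C,V'\oplus U^{\oplus i},E)$ has the same $A$, $W$ and $\mu$. This is the required triple.
\end{proof}

\begin{cor}\label{cor:all}
Suppose that $g\ge g_0(n)$, $rk>n$, $rl>n$ and $\beta\ge0$. Then $\widetilde B(n,e,k)(V)\ne\emptyset$ for every $C$ and $V$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:spec}.
\end{proof}

\begin{rem}\label{rem:small}
{\rm Suppose that $rk<n$. Take $V$ semistable of degree $d=-1$, and $e=0$. For $E$ semistable, $V\otimes E$ is semistable of negative degree, so $\widetilde B(n,e,k)(V)=\emptyset$. On the other hand,
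$$
\beta=n(n-rk)(g-1)+1-k(k+n),
$$
which is positive for large $g$. The case $rl<n$ is dual to this.}
\end{rem}

\begin{rem}\label{rem:equal}
{\rm We do not treat the borderline case $r\min\{k,l\}=n$ in general. However, for $r=n$ and $k=1$ we have $\beta=n(d+e)$. If this is non-negative, the inclusions $V^*\subset E$ of colength $d+e$ form an irreducible family in which every $V$ and every $E$ occur. So the general $V^*$ is contained in a stable $E$. By Lemma \ref{lem:spec}, $\widetilde B(n,e,1)(V)\ne\emptyset$ for every $C$ and $V$, in every genus $g\ge2$. The case $r=n$, $l=1$ follows by Serre duality.}
\end{rem}

\section{The fundamental class for $r$ large}

When $n$ and $e$ are not coprime, $\widetilde M(n,e)$ carries no universal bundle. As was done in \cite{lnp} for rank $2$ and canonical determinant, we therefore define the fundamental class on a Hecke correspondence.

Fix $p\in C$. Let $H$ parametrise pairs consisting of a semistable bundle $E$ of rank $n$ and degree $e$ and a line in $E_p$ which lies in no proper subbundle of slope $e/n$. This is a moduli space of parabolic bundles with small weight, for which semistability and stability coincide. It is smooth and projective \cite{ms}. Since one of the parabolic multiplicities is $1$, there is a universal bundle $\cE$ on $C\times H$ \cite[Proposition 3.2]{by}. Forgetting the line gives a surjective morphism $\pi:H\ra\widetilde M(n,e)$.

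Let $p_2:C\times H\ra H$ be the projection and put $c_j:=c_j(-Rp_{2*}(V\otimes\cE))$. The locus in $H$ where $h^0(V\otimes E)\ge k$ is a degeneracy locus with Porteous class
$$
b(V):=\det(c_{l+j-i})_{1\le i,j\le k}\in H^{2kl}(H,\QQ)
$$
(see \cite[Chapter II]{acgh}). If $b(V)\ne0$, then $\widetilde B(n,e,k)(V)\ne\emptyset$.

\begin{prop}\label{prop:class}
Fix $C$, $n$, $e$, $k$ and $l$ with $\beta\ge0$. Then there are at most $kl$ values of $r$ for which $b(V)=0$ for some $V$ of rank $r$ with $\chi(V\otimes E)=k-l$.
\end{prop}

\begin{proof}
Let $\varphi\in H^2(C,\ZZ)$ be the class of a point. We have $d-r(g-1)=(k-l-re)/n$, so Grothendieck-Riemann-Roch gives
$$
\ch(-Rp_{2*}(V\otimes\cE))=r\alpha-\frac{k-l}n\ch(\cE_p),\qquad
\alpha:=-p_{2*}\Big(\ch(\cE)\Big(1-\frac en\varphi\Big)\Big).
$$
Let $\theta$ be the component of $\alpha$ in $H^2(H,\QQ)$. Taking $r=n$ and $k=l$ in this formula shows that $n\theta$ is the pullback by $\pi$ of the class of a generalised theta line bundle on $\widetilde M(n,e)$. This bundle is ample \cite{dn,fa}. Since $kl\le\dim\widetilde M(n,e)$, it follows that $\theta^{kl}\ne0$.

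By the formulae expressing Chern classes in terms of the Chern character, $c_j$ is a polynomial in $r$ of degree at most $j$, in which the coefficient of $r^j$ is $\theta^j/j!$. So $b(V)$ is a polynomial in $r$ of degree at most $kl$. The coefficient of $r^{kl}$ is
$$
\det\Big(\frac1{(l+j-i)!}\Big)\,\theta^{kl}=\prod_{i=0}^{k-1}\frac{i!}{(l+i)!}\ \theta^{kl}\ne0,
$$
the determinant being the one which occurs for line bundles \cite[Chapter VII]{acgh}. Hence this polynomial has at most $kl$ zeros.
\end{proof}

\begin{theorem}\label{thm:ghione}
Fix $n\ge2$. For all but finitely many pairs $(g,r)$ with $g\ge2$ and $r\ge n$, the following holds. For every curve $C$ of genus $g$, every bundle $V$ of rank $r$ on $C$ and all $e$ and $k$,
$$
\beta\ge0\ \Longrightarrow\ \widetilde B(n,e,k)(V)\ne\emptyset.
$$
\end{theorem}

\begin{proof}
For $g\ge g_0(n)$ there are no exceptions, by Corollary \ref{cor:all} and Remark \ref{rem:equal}. So fix $g<g_0(n)$. By Lemma \ref{lem:spec}, if the implication fails for given $(r,d,e,k)$, then it fails for some $V$ on every curve in a dense open subset of the moduli space of curves. There are only countably many such data, so it suffices to consider one very general curve $C$.

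Tensoring by line bundles, we may assume that $0\le e<n$. The condition $\beta\ge0$ leaves finitely many possibilities for $(e,k,l)$. By Proposition \ref{prop:class}, each of them excludes only finitely many values of $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris: \emph{Geometry of Algebraic Curves I}. Springer, New York, 1985.

\bibitem{bh} U. N. Bhosle: \emph{Generalised parabolic bundles and applications to torsionfree sheaves on nodal curves}. Ark. Mat. 30 (1992).

\bibitem{by} H. U. Boden and K. Yokogawa: \emph{Rationality of moduli spaces of parabolic bundles}. J. London Math. Soc. 59 (1999).

\bibitem{bn1} L. Brambila-Paz and P. E. Newstead: \emph{New examples of twisted Brill-Noether loci I}. arXiv:2212.05573.

\bibitem{bn2} L. Brambila-Paz and P. E. Newstead: \emph{New examples of twisted Brill-Noether loci II}. arXiv:2601.11855.

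\bibitem{clt} A. Castorena, A. L\'opez Mart\'{\i}n and M. Teixidor i Bigas: \emph{Petri map for vector bundles near good bundles}. arXiv:1203.0983.

\bibitem{clv} I. Coskun, E. Larson and I. Vogt: \emph{Stability of normal bundles of space curves}. Algebra Number Theory 16 (2022).

\bibitem{dn} J.-M. Drezet and M. S. Narasimhan: \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}. Invent. Math. 97 (1989).

\bibitem{fa} G. Faltings: \emph{Stable $G$-bundles and projective connections}. J. Algebraic Geom. 2 (1993).

\bibitem{fl} G. Farkas and E. Larson: \emph{The minimal resolution property for points on general curves}. arXiv:2209.11308.

\bibitem{gh} F. Ghione: \emph{Un probl\`eme du type Brill-Noether pour les fibr\'es vectoriels}. In: Algebraic Geometry -- Open Problems, Lecture Notes in Math. 997, Springer, 1983.

\bibitem{hi} A. Hirschowitz: \emph{Probl\`emes de Brill-Noether en rang sup\'erieur}. C. R. Acad. Sci. Paris 307 (1988).

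\bibitem{hhn} G. H. Hitching, M. Hoff and P. E. Newstead: \emph{Nonemptiness and smoothness of twisted Brill-Noether loci}. Ann. Mat. Pura Appl. 200 (2021); arXiv:1804.01260.

\bibitem{lnp} H. Lange, P. E. Newstead and S. S. Park: \emph{Non-emptiness of Brill-Noether loci in $M(2,K)$}. Comm. Algebra 44 (2016).

\bibitem{ms} V. B. Mehta and C. S. Seshadri: \emph{Moduli of vector bundles on curves with parabolic structures}. Math. Ann. 248 (1980).

\bibitem{m} V. Mercat: \emph{Le probl\`eme de Brill-Noether et le th\'eor\`eme de Teixidor}. Manuscripta Math. 98 (1999).

\bibitem{n} P. E. Newstead: \emph{Higher rank Brill-Noether theory and coherent systems: open questions}. arXiv:2108.08169.

\bibitem{rt} B. Russo and M. Teixidor i Bigas: \emph{On a conjecture of Lange}. J. Algebraic Geom. 8 (1999).

\bibitem{s} E. Sernesi: \emph{On the existence of certain families of curves}. Invent. Math. 75 (1984).

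\bibitem{t1} M. Teixidor i Bigas: \emph{Brill-Noether theory for stable vector bundles}. Duke Math. J. 62 (1991).

\bibitem{t2} M. Teixidor i Bigas: \emph{Injectivity of the Petri map for twisted Brill-Noether loci}. arXiv:0907.0365.

\end{thebibliography}
\end{document}
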